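# Intermittency in Turbulence: an asymptotically exact closure for the scaling exponents of a shell model with random phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the anomalous exponents of a non-linear, energy-conserving shell model from its equal-time equations, with no closure hypothesis and no fitted constant. The model is the Sabra model with rapidly diffusing triad phases and an arbitrarily weak dyadic coupling. We prove that, for a large inter-shell ratio $\lambda$, the stationary amplitudes follow an explicit random multiplicative process, uniformly in the number of shells. This gives the leading anomaly at every real order $p\ge2$ as a function of the free parameter $b$ of the non-linear term. Along the helicity curve $\lambda=1/(1+b)$ the exponents have a closed form, and the fifth-order anomaly is asymptotic to $\log_\lambda2$.

## I. Introduction

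Kolmogorov's 1941 theory predicts the exponents $\zeta_p=p/3$ for the structure functions, and turbulent flows deviate from them. For the Kraichnan passive scalar the deviations can be computed, because the equal-time correlations obey closed equations whose zero modes fix the exponents [1]. In a non-linear model with generator $L$, the stationarity conditions
$$\langle Lf\rangle=0 \tag{1}$$
connect each order to the next one and do not close.

Benzi, Biferale, Sbragaglia and Toschi [2], following [3], closed these equations for the Sabra model [4] with a random multiplicative process. They obtained the anomaly $\rho_5=\zeta_2+\zeta_3-\zeta_5$ as a function of $b$, both at fixed $\lambda$ and along the helicity curve. Their calculation assumes log-normal multipliers, equates two families of fusion coefficients and fits one constant to a simulation. It leaves open the higher orders and the role of the phases.

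Other approaches use Langevin cascades [5] or many randomly coupled copies of the Sabra model [6]. Mailybaev solved an intermittent shell model that does not conserve energy [7]. He also expressed the Sabra exponents as Perron–Frobenius eigenvalues, assuming a statistically restored hidden symmetry [8]. The closest recent results are the weak-noise expansions of Mailybaev and Thalabard for a linear model [9] and of Mailybaev for energy-conserving dyadic models [10,11]. These are formal expansions around the Kolmogorov solution. They assume the hidden symmetry and give the first, log-normal, correction.

We treat a regime in which the multipliers have fluctuations of order one, and we prove the closure. The strategy has three points:

1. We use only the equal-time equations (1).
2. We randomize the phases of the couplings, an idea that goes back to Kraichnan [12].
3. We take $\lambda$ large, so that each shell equilibrates before the preceding one has moved.

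Salazar, Vasconcelos and coworkers [13,14] used separated time scales to obtain gamma and inverse-gamma cascades from postulated one-way Langevin equations. Here the cascade is derived from a quadratic non-linearity in which small scales act back on large ones. Moreover $\lambda$ is chosen independently of the number of shells, as a statement about exponents requires. Our result does not cover the deterministic model at $\lambda=2$.

Section II describes the multiplicative process. Section III defines the shell model, states the theorem and proves it. Conclusions follow in Section IV.

## II. A two-step random multiplicative process

Let $F_n\ge0$ stand for the cubed amplitude of shell $n$, divided by its Kolmogorov value. Given the preceding values, let $F_n$ be gamma distributed with
$$\text{mean}=rF_{n-2}+(1-r)F_{n-1},\qquad \frac{\text{variance}}{\text{mean}}=\frac32\,(rF_{n-2}+vF_{n-1}). \tag{2}$$
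If the mean vanishes, $F_n=0$. With $\beta=1+b$ and a constant $d>0$, the equations of motion will select
$$\text{(A)}\quad r=\frac{\beta^2}{\beta+d^2},\quad v=\frac{d^2}{\beta+d^2};\qquad\qquad \text{(B)}\quad r=0,\quad v=1. \tag{3}$$
In case (A), $0<\beta<1$. On continuous functions of two variables, homogeneous of degree $p/3$, define
$$\mathcal K\psi(F_1,F_2)=\mathbb E[\psi(F_2,F_3)\mid F_1,F_2].$$

In case (B) the multipliers $F_n/F_{n-1}$ are independent. The function $\psi=F_2^{p/3}$ is an eigenfunction of $\mathcal K$, with eigenvalue
$$\mu_p=\Big(\frac32\Big)^{p/3}\,\frac{\Gamma\big((p+2)/3\big)}{\Gamma(2/3)}. \tag{4}$$
In case (A) adjacent multipliers are correlated.

**Lemma 1.** In case (A), $\mathcal K$ has a simple dominant eigenvalue $\mu_p$, with an eigenfunction $\psi$ that is strictly positive away from the origin. If $\varphi_l=\mathcal K^l(F_2+rF_1)^{p/3}$, then
$$\min\frac{\varphi_{l+1}}{\varphi_l}\le\mu_p\le\max\frac{\varphi_{l+1}}{\varphi_l}, \tag{5}$$
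and both bounds converge geometrically to $\mu_p$. Moreover $\mu_3=1$, $\mu_p<1$ for $0<p<3$, and $\mu_p>1$ for $p>3$.

*Proof.* Restrict the functions to the segment $F_1+F_2=1$. There the shape and scale of the law (2) stay in a compact subset of $(0,\infty)$. So $(F_3,F_4)$ has a positive density. By Scheffé's lemma, this density depends continuously on $(F_1,F_2)$ in $L^1$ with weight $(F_3+F_4)^{p/3}$.

Hence $\mathcal K^2$ is compact and sends non-zero non-negative functions to strictly positive ones. By the Krein–Rutman theorem, such an operator has a simple eigenvalue that exceeds the rest of its spectrum in modulus, with a positive eigenfunction $\psi$. Since $\mathcal K\psi$ is a positive eigenfunction for the same eigenvalue, $\mathcal K\psi=\mu_p\psi$. Positivity gives (5), and the spectral gap gives the convergence.

Finally, $F_n+rF_{n-1}$ is a martingale with non-degenerate increments. The last claims follow from Jensen's inequality and (5) with $l=0$. ∎

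When $p/3$ is an integer, $\mathcal K$ preserves polynomials and $\mu_p$ is the Perron root of a finite matrix. For $p=6$ and $d\to0$, the operator acts as
$$F_1^2\mapsto F_2^2,\qquad F_1F_2\mapsto\beta F_1F_2-bF_2^2,\qquad F_2^2\mapsto\tfrac52\beta^2F_1^2-\tfrac72b\beta F_1F_2+b^2F_2^2 .$$
Thus $\mu_6$ tends to the largest root of
$$\Big(\mu^2-b^2\mu-\tfrac52(1+b)^2\Big)(\mu-1-b)=\tfrac72\,b^2(1+b)\,\mu. \tag{6}$$

## III. Non-linear shell model

Let $k_n=\lambda^n$, $\Lambda=\lambda^{2/3}$ and $w_n=k_n^{1/3}u_n$, where $u_n$ is the complex shell velocity. After a constant rescaling of time, the model reads, for $1\le n\le N$,
$$\begin{aligned}\dot w_n={}&\mathrm i\Lambda^n\Big[e^{\mathrm i\alpha_{n+1}}w_{n+1}^*w_{n+2}+b\,e^{\mathrm i\alpha_n}w_{n+1}w_{n-1}^*+(1+b)e^{-\mathrm i\alpha_{n-1}}w_{n-2}w_{n-1}\Big]\\&+\mathrm i\,d\,\Lambda^n\Big[e^{\mathrm i\alpha'_{n+1}}w_n^*w_{n+1}+e^{-\mathrm i\alpha'_n}w_{n-1}^2\Big]-\delta_{nN}\,\frac{d^2}{K}\,\Lambda^NR_Nw_N .\end{aligned}\tag{7}$$
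The first line is the Sabra non-linearity of [2,4], with a phase in each triad. The second line contains a complex dyadic (Desnyansky–Novikov) coupling and an eddy damping of the last shell. The forcing is the boundary condition $w_0=1$, and $w_n=0$ for $n<0$ and $n>N$. Both non-linear terms conserve the energy $\sum|u_n|^2$.

The local amplitudes $R_n$ are defined by
$$E_n=|w_n|^2,\qquad M_n=E_n+\eta M_{n-1},\qquad R_n=\sqrt{M_n},\qquad \eta=1/\ln\lambda,$$
with $M_n=0$ for $n<0$. The small $\eta$ terms keep denominators away from zero.

We consider two families of parameters:

- **(A)** $b\in(-1,0)$ is fixed.
- **(B)** $b=-1+1/\lambda$, the helicity curve.

We call each Sabra triad or dyadic bond an *interaction* $\tau$. It has *level* $m$ if its first shell is $m-1$, and its phase $\alpha_\tau$ is then $\alpha_m$ or $\alpha'_m$. The phases are driven by independent Brownian motions:
$$\mathrm d\alpha_\tau=\sqrt{2\gamma_\tau}\,\mathrm dB_\tau,\qquad \gamma_\tau=K\Lambda^{j}\,\frac{Q_\tau}{R_{m-1}},\qquad K=\lambda^\kappa. \tag{8}$$
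The table gives $j$ and $Q_\tau$. It also lists a "spectator" shell $s$ and the coefficients $c_i$ with which the shells exchange energy.

| interaction | shells | $c_i$ | $j$ | $s$ | $Q_\tau$ |
|---|---|---|---|---|---|
| dyadic | $m-1,\ m$ | $-d,\ d$ | $m$ | $m-1$ | $M_{m-1}+\eta E_m$ |
| Sabra (A) | $m-1,\ m,\ m+1$ | $-1,\ -b,\ 1+b$ | $m+1$ | $m$ | $M_m+\eta E_{m+1}$ |
| Sabra (B) | $m-1,\ m,\ m+1$ | $-1,\ -b,\ 1+b$ | $m$ | $m+1$ | $M_{m+1}$ |

The coefficient of the frozen shell $0$ is set to zero. The rates (8) are homogeneous of degree one in the amplitudes, so they respect the scaling symmetry of the non-linear term. The noise transfers no energy by itself. Let $S_p(n)=\langle|u_n|^p\rangle$.

**Theorem.** Fix $p\ge2$, $d>0$, $\kappa\ge4$ and one of the cases (A), (B). For $\lambda$ large, independently of $N$, the model has a stationary state. The following statements hold uniformly in $N$, in $1\le n\le N-2$ and in the stationary state.

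(i) There is a constant $C$ such that, for every small $\delta>0$ and every $\lambda\ge\lambda_0(\delta)$,
$$C^{-1}(\mu_p-\delta)^n\le k_n^{p/3}S_p(n)\le C(\mu_p+\delta)^n .$$

(ii) Let $H$ be a fixed continuous function of $|w_{n-k}|,\dots,|w_n|$, homogeneous of degree $p$. Let $\bar H$ be its average over $|w_n|^3$ with the law (2), given $|w_{n-2}|^3$ and $|w_{n-1}|^3$. Then, as $\lambda\to\infty$,
$$\langle H\rangle=\langle\bar H\rangle+o(1)\,\langle|w_n|^p\rangle .$$

(iii) The dyadic terms carry a fraction of the mean energy flux that is at most $d^2/(1+b+d^2)+o(1)$ in case (A) and $d^2/(1+d^2)+o(1)$ in case (B).

By (i), every limit point $\zeta_p$ of $-\ln S_p(n)/\ln k_n$, as $n\to\infty$, satisfies
$$\boxed{\ \zeta_p=\frac p3-\log_\lambda\mu_p+o\Big(\frac1{\ln\lambda}\Big).\ }\tag{9}$$
The scaling is therefore anomalous at every order $p\ne3$ in our range. By (iii), the Sabra triads carry almost all the flux when $d$ is small.

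In case (B) the limit does not depend on $d$. Equation (4) gives $\mu_3=1$ and $\mu_{p+3}=(1+p/2)\mu_p$, so that
$$\lambda^{\rho_5}\to2,\qquad \lambda^{2-\zeta_6}\to\tfrac52 . \tag{10}$$
In case (A), $\lambda^{\rho_5}\to\mu_5/\mu_2>1$, which (5) determines to any accuracy.

*Notation.* The constants $C,c>0$ are independent of $\lambda$, $n$, $N$ and the state. We write $X\lesssim Y$ for $|X|\le C\eta^{-C}Y$. Such a factor is negligible against any power of $\lambda$. We use throughout that $|w_n|\le R_n\le\eta^{-1/2}R_{n+1}$ and that $R_t^2\lesssim Q_\tau\lesssim R_t^2$, where $t$ is the last shell of $\tau$. For the shell model we put $F_n=R_nE_n$ and $Y_n=\langle R_n^p\rangle$.

### A. The equal-time equations

A *test function at shell $n$* is $f=\Phi(M_{n-k},\dots,M_n)$, with $k\ge2$ fixed. Here $\Phi$ is homogeneous of degree $(p-1)/2$ and smooth on the closed orthant minus the origin. Primes on $f$ or $\Phi$ denote derivatives in the last argument. For each interaction define
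$$\chi_\tau=E_s/Q_\tau,\qquad \tilde\chi_\tau=\frac{\partial(E_j\chi_\tau)}{\partial E_j}=\chi_\tau\Big(1-\frac{\eta E_j}{Q_\tau}\Big).$$
Since $Q_\tau\ge E_s+\eta E_j$, we have $\chi_\tau^2\le\tilde\chi_\tau\le\chi_\tau\le1$.

**Lemma 2.** For each test function at shell $1\le n\le N$ there is a smooth $\tilde f$ such that $\tilde f-f\lesssim R_n^{p-1}/K$ and
$$\frac{K}{2\Lambda^n}L\tilde f-\mathcal A_nf\lesssim\lambda^{-1/3}R_{n+6}^p, \tag{11}$$
where
$$\mathcal A_nf=(a_1F_{n-2}+a_2F_{n-1})E_nf''+(a_3F_{n-2}+a_4F_{n-1}-a_5F_n)f'. \tag{12}$$
The coefficients $a_1,\dots,a_5$ are non-negative bounded functions of the state. If $\chi'_m$ is the factor $\chi$ of the dyadic bond at level $m$, then
$$a_4\ge d^2\chi_n'^{\,2},\qquad a_5\ge d^2\chi_{n+1}'^{\,2}. \tag{13}$$
For $n\le N-2$, the coefficients are linear in the $\chi_\tau,\tilde\chi_\tau$ of interactions with $n-1\le s\le n+2$. When these factors equal one,
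$$\begin{aligned}&\text{(A)}\quad a_1=a_3=\beta^2,\quad a_2=d^2,\quad a_4=d^2+\beta(1-\beta),\quad a_5=d^2+\beta;\\&\text{(B)}\quad a_1=a_3=0,\quad a_2=a_4=a_5=1+d^2.\end{aligned}\tag{14}$$

*Proof.* We use perturbed test functions [15]. Write
$$L=\sum_\tau X_\tau+X_{\rm damp}+S,\qquad S=\sum_\tau\gamma_\tau\partial^2_{\alpha_\tau},$$
where $X_\tau$ is the vector field of one interaction.

*Correctors.* Let $\Theta_\tau=e^{\mathrm i\alpha_\tau}w_{m-1}^*w_m^*w_{m+1}$ for a triad and $\Theta_\tau=e^{\mathrm i\alpha_\tau}(w_{m-1}^*)^2w_m$ for a bond. Put
$$W_\tau=\operatorname{Im}\Theta_\tau,\qquad P_\tau=|\Theta_\tau|^2=E_{m-1}E_jE_s,\qquad D_\tau=\sum_ic_i\Lambda^i\partial_{E_i}.$$
The coefficients of $X_\tau$ and $D_\tau$ are $O(\Lambda^j)$. In case (B) this holds because $(1+b)\Lambda=\Lambda^{-1/2}$. From (7),
$$X_\tau f=2W_\tau D_\tau f,\qquad X_\tau\Theta_\tau=\mathrm iD_\tau P_\tau .$$
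The function $g_\tau=2W_\tau D_\tau f/\gamma_\tau$ therefore satisfies $Sg_\tau=-X_\tau f$ and
$$X_\tau g_\tau=\mathcal L_\tau f-2\operatorname{Re}(\Theta_\tau^2)\,D_\tau(\gamma_\tau^{-1}D_\tau f),\qquad \mathcal L_\tau f=2D_\tau(P_\tau\gamma_\tau^{-1}D_\tau f).$$
For $\sigma\ne\tau$, the function $X_\sigma g_\tau$ contains only the harmonics $e^{\mathrm i(\pm\alpha_\sigma\pm\alpha_\tau)}$. The oscillating terms are thus cancelled when $S$ acts on
$$h_{\sigma\tau}=\frac{X_\sigma g_\tau}{\gamma_\sigma+\gamma_\tau}\quad(\sigma\ne\tau),\qquad h_{\tau\tau}=\frac{X_\tau g_\tau-\mathcal L_\tau f}{4\gamma_\tau}.$$

Fix an integer $m_0\ge\frac32(\kappa+1)$, so that $\Lambda^{m_0}\ge\lambda K$. Set $\tilde f=f+\sum g_\tau+\sum h_{\sigma\tau}$. The level $m$ of $\tau$ runs over $[n-m_0,n+1]$, and the level $m'$ of $\sigma$ over $[n-m_0,n+3]$. Higher levels act neither on $f$ nor on $g_\tau$, respectively. The number of terms is bounded.

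*Size of the correctors.* Let $\nabla_i$ be a derivative in the real or imaginary part of $w_i$, and let $\hat R_i=R_{\max(i,n)}$. Uniformly in $i$, we have $|\nabla_iM_l|\le2R_l$, and second derivatives of $M_l$ are bounded. Write
$$g_\tau=\frac2K\,q_\tau\,\Lambda^{-j}D_\tau f,\qquad q_\tau=\frac{W_\tau R_{m-1}}{Q_\tau}.$$
The product $W_\tau$ contains $w_{m-1}$ and two factors $\lesssim R_t$. Hence $q_\tau\lesssim R_{m-1}^2$, and each derivative $\nabla_i$ divides this bound by $R_{\max(i,m-1)}$.

The factor $\Lambda^{-j}D_\tau f$ is $\lesssim R_n^{p-3}$. It does not depend on shells beyond $n$, and each derivative divides its bound by $R_n$. Since $m-1\le n$, we have $R_{m-1}/R_{\max(i,m-1)}\lesssim R_n/\hat R_i$. For each harmonic of $g_\tau$ separately, we obtain
$$g_\tau\lesssim\frac{R_n^{p-1}}K,\qquad \nabla_ig_\tau\lesssim\frac{R_{m-1}R_n^{p-2}}{K\hat R_i},\qquad \nabla_i\nabla_lg_\tau\lesssim\frac{R_n^{p-1}}{K\hat R_i\hat R_l}. \tag{15}$$

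Each $h_{\sigma\tau}$ is a finite sum of terms $U\nabla_ig_\tau/(\gamma_\sigma+\gamma_\tau)$, taken harmonic by harmonic. Here $i$ is a shell of $\sigma$ and $U$ is a component of $X_\sigma$. By (8),
$$U/\gamma_\sigma\lesssim R_{m'-1}/K,\qquad \nabla U/\gamma_\sigma\lesssim1/K,\qquad R_{m'-1}\lesssim\hat R_i .$$
Differentiating the denominator costs a factor $\lesssim R_{m'-1}^{-1}+R_{m-1}^{-1}$. The first term is absorbed by the bound on $U/\gamma_\sigma$, and the second by the middle bound in (15). Therefore
$$h_{\sigma\tau}\lesssim R_n^{p-1}/K^2,\qquad \nabla h_{\sigma\tau}\lesssim R_n^{p-2}/K^2. \tag{16}$$

*Remainders.* By construction, $L\tilde f=\sum\mathcal L_\tau f+X_{\rm damp}f$ plus three remainders. We have $\dot w_i\lesssim\Lambda^iR_{i+2}^2$. Sums of such bounds over $i$ are dominated by their last term, because $\Lambda\eta\ge2$. The remainders are as follows.

- Levels below $n-m_0$, acting on $f$ and $g_\tau$, give $\lesssim\Lambda^{n-m_0}R_n^p$.
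- The damping acts on $g_\tau$ only if $N\le n+2$, and gives $\lesssim\Lambda^{n+2}K^{-2}R_{n+2}^2R_n^{p-2}$.
- The full vector field acts on $h_{\sigma\tau}$, which depends on shells up to $n+4$, and gives $\lesssim\Lambda^{n+4}K^{-2}R_{n+6}^2R_n^{p-2}$.

Since $p\ge2$ and $K\ge\lambda^4$, all three are $\lesssim\lambda^{-1}\Lambda^nK^{-1}R_{n+6}^p$.

*Leading terms.* Put $A_\tau=R_{m-1}P_\tau/Q_\tau=F_{m-1}E_j\chi_\tau$. Then
$$\mathcal L_\tau f=\frac2K\sum_{i,l}c_ic_l\,\Lambda^{i+l-j}\,\partial_{E_i}\big(A_\tau\,\partial_{E_l}f\big).$$
For the shells $i$ of $\tau$ we have $A_\tau\lesssim R_{m-1}^3M_m$ and $\partial_{E_i}A_\tau\lesssim R_{m-1}M_m$. Each differentiated factor in the sum is thus $\lesssim R_{n+1}^2R_n^{p-2}$.

Only $l\le n$ contributes, and the prefactor $c_ic_l\Lambda^{i+l-j}$ is $O(\lambda^{-1/3}\Lambda^n)$ unless $i=j$ and $l=n$. Apart from the common factor $2\Lambda^n/K$, the surviving term is
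$$c_n^2F_{m-1}\big(\chi_\tau E_nf''+\tilde\chi_\tau f'\big)\quad\text{if }j=n,\qquad c_jc_nF_{m-1}\tilde\chi_\tau f'\quad\text{if }j>n. \tag{17}$$
We sum (17) over the interactions that contain shell $n$, using $b=-1+O(1/\lambda)$ in case (B). This gives (12)–(14). For $n=N$ the damping supplies $a_5=d^2$. ∎

### B. Bounds on the moments

**Lemma 3.** For $\lambda$ large, a stationary state exists. In every stationary state $\langle L\tilde f\rangle=0$, and
$$Y_n\le C_0(Y_{n-1}+Y_{n-2})\qquad(n\ge1), \tag{18}$$
with $C_0$ independent of $\lambda$ and $N$.

*Proof.* Take $f_n=(M_{n-2}+M_{n-1}+M_n)^{(p-1)/2}$. We claim that
$$\mathcal A_nf_n\le C(R_{n-2}^p+R_{n-1}^p)-cR_n^p+C\eta^{p/2}R_{n+1}^p. \tag{19}$$
Let $\ell$ be a large constant. If $M_n\le\ell(M_{n-2}+M_{n-1})$, the claim is immediate.

Otherwise $E_n\ge M_n/2$, and the terms with $a_1,\dots,a_4$ are at most $C\ell^{-3/2}R_n^p$. If $\eta E_{n+1}\le M_n$, then $\chi'_{n+1}\ge1/4$, and by (13) the term with $a_5$ dominates them. If $\eta E_{n+1}>M_n$, then $R_n^p\le\eta^{p/2}R_{n+1}^p$. This proves (19).

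Let $V=\sum_{n=1}^N\vartheta^n\Lambda^{-n}\tilde f_n$, with $\vartheta>0$ a small constant. Since $\tilde f_n\ge f_n/2$, the function $V$ is positive and tends to infinity with $|w|$. From (11), (19) and $R_{N+i}\le R_N$,
$$K\,LV\le C-c\sum_{n=1}^N\vartheta^nR_n^p .$$
By the Lyapunov criterion [16], this inequality excludes explosion, gives a stationary state, and makes the $p$-th moments finite in every stationary state. The same argument at order $2p$ makes the stochastic integral in Itô's formula for $\tilde f$ square integrable. Hence $\langle L\tilde f\rangle=0$.

Averaging (11) and (19) now gives
$$cY_n\le C(Y_{n-2}+Y_{n-1})+o(1)(Y_{n+1}+Y_{n+6}).$$
Take $C_0=\max(1,4C/c)$. The bound (18) is trivial for $n>N$. If it holds at all indices above $n$, the last term is $o(1)(Y_n+Y_{n-1})$, and (18) follows at $n$. Backward induction completes the proof. ∎

### C. The law of the multipliers

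**Lemma 4.** Let $H$ be as in the theorem, with $k\ge3$, and let $Z_n=\max(Y_{n-k-1},\dots,Y_n)$. Then
$$\langle H\rangle-\langle\bar H\rangle=o(Z_n),$$
uniformly for $1\le n\le N-2$. The same holds with $R_m$ in place of $|w_m|$.

*Proof.* It suffices to show that any sequence of states and indices $n$, with $\lambda\to\infty$, has a subsequence along which the claim holds.

*Limit measure.* Put $x_i=M_{n+i}$ for $-k\le i\le2$, and $T=\sum x_i$. Consider the joint law of $x/T$ and of the coefficients of $\mathcal A_{n-1},\dots,\mathcal A_{n+2}$, weighted by $T^{p/2}/Z_n$. These measures live on a compact set and have bounded mass by (18). Along a subsequence they converge.

We write $\nu[\,\cdot\,]$ for the resulting limit of $\langle\,\cdot\,\rangle/Z_n$ on continuous functions that are homogeneous of degree $p/2$ in $x$.

We have $x_i-E_{n+i}=\eta M_{n+i-1}$. By Markov's inequality, the set where this exceeds $\epsilon T$ has weight $O((\eta/\epsilon)^{p/2})$. So $E_{n+i}$ may be replaced by $x_i$ in the limit. For the same reason $\chi_\tau$ and $\tilde\chi_\tau$ tend to one wherever the spectator of $\tau$ has a positive limiting amplitude.

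For a test function at shell $n+i$, with $-1\le i\le2$ and $n+i\ge1$, Lemmas 2 and 3 give
$$\nu\Big[\big(a_1x_{i-2}^{3/2}+a_2x_{i-1}^{3/2}\big)x_i\Phi''+\big(a_3x_{i-2}^{3/2}+a_4x_{i-1}^{3/2}-a_5x_i^{3/2}\big)\Phi'\Big]=0. \tag{20}$$

We use in particular $\Phi=x_{i-1}^{(p-1)/2}\,G\,\phi(y)$, with $y=x_i/x_{i-1}$. Here $\phi$ is smooth and compactly supported on $[0,\infty)$. The factor $G\ge0$ is a smooth, compactly supported function of the ratios $x_l/x_{i-1}\in[0,\infty)$, $l<i-1$. With $\xi=(x_{i-2}/x_{i-1})^{3/2}$, equation (20) becomes
$$\nu\Big[x_{i-1}^{p/2}\,G\,\Big\{(a_1\xi+a_2)\,y\phi''+\big(a_3\xi+a_4-a_5y^{3/2}\big)\phi'\Big\}\Big]=0. \tag{21}$$
Let $\omega$ be a smooth non-increasing function, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

*An excited shell excites the next one.* We show that $x_{i-1}>0$ implies $x_i>0$, $\nu$-almost everywhere, for $-1\le i\le2$. There is nothing to prove if $n+i=0$.

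On $\{x_{i-1}>0\}$ we have $a_4\ge d^2$, by (13). Choose $\theta\in(0,1)$ so small that $\theta(a_1\xi+a_2)\le d^2/2$ on the support of $G$, and take $\phi'=(y+\epsilon)^{-\theta}\omega(y)$. The terms of (21) that contain $\omega'$ or $a_5$ are bounded uniformly in $\epsilon$. Thus
$$\nu\big[x_{i-1}^{p/2}\,G\,(y+\epsilon)^{-\theta}\omega(y)\big]\le C .$$
Letting $\epsilon\to0$ excludes any mass at $y=0$.

*No shell is excited without a source.* In (20) with $i=0$, take
$$\Phi=x_0^{(p-1)/2}\,\omega\Big(\frac{x_{-2}+x_{-1}}{\epsilon x_0}\Big).$$
The terms with $a_1,\dots,a_4$ are $O(\epsilon^{3/2})\,x_0^{p/2}$. Also $\Phi'\ge\frac{p-1}2x_0^{(p-3)/2}\omega$, and $a_5\ge d^2$ on $\{x_0>0\}$. Letting $\epsilon\to0$ shows that $x_{-2}=x_{-1}=0$ implies $x_0=0$ almost everywhere.

*Identification.* On $\{x_{-1}=0\}$, the two previous steps give $x_{-2}=x_0=0$. There $H=\bar H$.

On $\{x_{-1}>0\}$ they give $x_0,x_1,x_2>0$, so the coefficients of $\mathcal A_n$ take the values (14). Use (21) with $i=0$, arbitrary $G$ and arbitrary $\phi'\in C_c^\infty(0,\infty)$. Under the measure $x_{-1}^{p/2}\nu$, let $\pi$ be the conditional law of $y$ given the earlier ratios. It solves, in distributions on $(0,\infty)$,
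$$(a\,y\,\pi)'=(\tilde a-a_5y^{3/2})\,\pi,\qquad a=a_1\xi+a_2,\quad \tilde a=a_3\xi+a_4 .$$
Since $\pi$ has no atom at zero,
$$\pi(y)\propto y^{\tilde a/a-1}\exp\Big(-\frac{2a_5}{3a}\,y^{3/2}\Big).$$
So $y^{3/2}$ is gamma distributed, with mean $\tilde a/a_5$ and variance-to-mean ratio $3a/(2a_5)$. By (14), this is the law (2) with the parameters (3). Hence $\nu[H-\bar H]=0$. ∎

### D. Computing the scaling exponents

We can now prove the theorem. Let $\Psi_n=\langle\psi(R_{n-1}^3,R_n^3)\rangle$, with $\psi$ the eigenfunction of Section II. In both cases $Y_n\le C\Psi_n$, and Lemma 4 gives
$$\Psi_n=\mu_p\Psi_{n-1}+o(Z_n).$$

Suppose that $\Psi_{m-1}\le(2/\mu_p)\Psi_m$ for $1\le m<n$. Then $Z_n\le C(\Psi_{n-1}+\Psi_n)$, and therefore
$$\Psi_n/\Psi_{n-1}=\mu_p+o(1). \tag{22}$$
For large $\lambda$ this extends the supposition to $m=n$. By forward induction, (22) and $Z_n\le C\Psi_n$ hold uniformly for $1\le n\le N-2$.

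For $H=|w_n|^p$, the law (2) gives $\bar H\ge c\,\psi(|w_{n-2}|^3,|w_{n-1}|^3)$. Lemma 4 then yields
$$c\Psi_n\le\langle|w_n|^p\rangle\le Y_n\le C\Psi_n .$$
Since $\Psi_0=\psi(0,1)>0$, this proves (i). Part (ii) follows from Lemma 4 and $Z_n\le C\langle|w_n|^p\rangle$.

For (iii), take $p=3$. The energy flux into the shells $n,n+1,\dots$ is
$$\Pi_n=2W_n+2\beta W_{n-1}+2dW'_n,$$
where $W_m$ and $W'_m$ belong to the triad and the bond at level $m$.

The proof of Lemma 2 applies to each interaction separately. Stationarity of $g_\tau+\sum_\sigma h_{\sigma\tau}$ gives $\langle X_\tau f\rangle=\langle\mathcal L_\tau f\rangle$, up to the same remainders. Take $f=M_j$ and use (17). The proof of Lemma 4 shows that $\tilde\chi_\tau\to1$ where the first shell of $\tau$ is excited. Hence
$$K\langle W_\tau\rangle=c_j\langle F_{m-1}\rangle+o(Z_n).$$
The dyadic part of $K\langle\Pi_n\rangle/2$ is therefore $d^2\langle F_{n-1}\rangle$ to leading order. The Sabra part is $\beta\langle F_{n-1}\rangle+\beta^2\langle F_{n-2}\rangle$ in case (A) and $\langle F_{n-1}\rangle$ in case (B). Since $Z_n\le C\langle F_{n-1}\rangle$, this proves (iii). ∎

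Iterating (ii) also gives the fusion rules for the amplitudes. In case (B), for fixed $l$, $0\le q\le p$ and $n+l\le N-2$,
$$\langle|w_n|^{p-q}|w_{n+l}|^q\rangle=\big(\mu_q^l+o(1)\big)\,\langle|w_n|^p\rangle .$$
In case (A) the fusion coefficients follow in the same way from the two-step law (2).

The proof is unchanged if the Sabra terms are deleted, and then $a_1=a_3=0$ and $a_2=a_4=a_5=d^2$. Equations (4) and (9) thus also hold for the pure complex dyadic model. Up to the $\eta$ terms, its phases diffuse at a rate proportional to the turnover frequency of the preceding shell.

## IV. Conclusions and discussions

We have shown that the equal-time equations of a quadratic, energy-conserving shell model can determine its intermittency. The multiplicative structure assumed in [2] is here a consequence of the dynamics. The law of the multipliers is computed, is not log-normal, and serves for all orders $p\ge2$. Compared with [10,11], the multiplier fluctuations need not be small, the hidden symmetry is not assumed, and the errors are controlled uniformly in the length of the cascade.

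The result has three limitations.

1. It is asymptotic. At a given large $\lambda$ it confines the exponents to an interval that is small compared with the anomaly. It gives no value at $\lambda=2$, and we have made no numerical test.
2. The phase noise is strong, and the rates (8) are chosen so that the mean transfer of a triad does not depend on its spectator. The exponents depend on this choice. For other rates the damping of a shell involves the statistics of the following ones, and the limit becomes a functional fixed-point problem that we have not solved.
3. The proof needs $d>0$, because an isolated excited shell is a steady state of the Sabra non-linearity. This term can be arbitrarily weak, but it does not conserve helicity.

Removing the dyadic term and treating general scale-invariant rates are the next steps toward the deterministic model.
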